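\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\begin{document}
\title[Affine gradient Ricci solitons without homogeneity]{Affine gradient Ricci solitons without homogeneity: local classification and global existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine surface, affine gradient Ricci soliton, prescribed Ricci tensor, Milnor--Wood inequality, Riemannian extension.}
\subjclass[2020]{53C05, 53C21}
\begin{abstract}
Brozos-V\'azquez, Garc\'ia-R\'io and Gilkey classified the affine gradient Ricci solitons on locally homogeneous affine surfaces. We remove the hypothesis of homogeneity. We give a normal form, valid at every point and unique up to $\operatorname{GL}(2,\R)$, for all 2-dimensional affine gradient Ricci solitons. We then determine, on every manifold, which functions are potential functions. On a closed surface every function occurs if $\chi=0$, exactly the non-constant functions occur if $\chi>0$, and none occurs if $\chi<0$. On open surfaces and in dimension at least 3 every function occurs. This follows from a complete solution of the problem of prescribing the symmetric Ricci tensor of a torsion free connection.
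\end{abstract}
\maketitle

\section{Introduction}

\subsection{Solitons in affine geometry}
The steady gradient Ricci soliton equation involves only a connection and a function, so it makes sense in the absence of a metric. Its solutions on surfaces have a metric meaning: by \cite{BG}, the non-trivial isotropic self-dual gradient Ricci solitons of signature $(2,2)$ are locally the deformed Riemannian extensions of these solutions. One would therefore like to know all the local solutions, and to know which manifolds carry global ones. We answer both questions.

\subsection{Notational conventions}
All objects are smooth. The manifold $M$ is connected, has no boundary, and has dimension $m\ge2$. The curvature and the Ricci tensor of a connection on $TM$ are
$$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad\rho(Y,Z)=\Tr\{X\mapsto R(X,Y)Z\}.$$
We write $T=T^s+T^a$ for the symmetric and alternating parts of a 2-tensor, and we sum over repeated indices. If $\nabla$ is torsion free, then $\mathcal M=(M,\nabla)$ is an \emph{affine manifold} and
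\begin{equation}\label{E1.1}
\rho_{ij}=\partial_k\Gamma_{ij}{}^k-\partial_i\Gamma_{kj}{}^k+\Gamma_{kl}{}^k\Gamma_{ij}{}^l-\Gamma_{il}{}^k\Gamma_{kj}{}^l.
\end{equation}
The triple $(M,\nabla,f)$ is an \emph{affine gradient Ricci soliton}, or briefly a \emph{soliton}, with potential function $f$ if
$$\nabla df+\rho^s=0.$$
We denote the set of potential functions of $\mathcal M$ by $\mathfrak A(\mathcal M)$.

\subsection{Earlier results}
Our starting point is the following classification of Brozos-V\'azquez, Garc\'ia-R\'io and Gilkey \cite[Theorems 4.3, 4.9, 4.10 and 4.12]{BGG}, to which we refer for the definition of the surfaces involved.

\begin{theorem}\label{T1.1}
A non-flat locally homogeneous affine surface has local potential functions if and only if it is of Type~$\mathcal A$ with $\operatorname{Rank}\{\rho\}=1$, or is locally isomorphic to a member of the families $\mathcal P^\pm_{a,c}$ and $\mathcal Q_c$. In these two families the potential function is unique up to a constant, except for $\mathcal P^\pm_{-2,0}$ and for $\mathcal P^-_{-1/2,c}$ with $c^2=\frac38$.
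\end{theorem}

This analysis was later extended to the affine quasi-Einstein equation, again for homogeneous surfaces \cite{BGGV1,BGGV2}. The classification results known to us which do not assume homogeneity concern constant $f$, that is, $\rho^s=0$. In that case Derdzinski \cite{D}, simplifying a theorem of Wong, gave a local normal form. He also proved that the torus and the Klein bottle are the only closed surfaces which occur.

\subsection{The local classification}
We regard $x\in\R^2$ as a column vector and $\sigma:=x^1dx^2-x^2dx^1$ as the row vector $(\sigma_1,\sigma_2)=(-x^2,x^1)$.

\begin{definition}\label{D1.2}
Let $T$ be the germ of a 2-tensor at $0\in\R^2$ and set $\hat T:=\mat{T_{21}}{T_{22}}{-T_{11}}{-T_{12}}$. Let $W(t,x)\in\R^2$ solve the linear ODE
\begin{equation}\label{E1.2}
\partial_t^2W+T_{ij}(tx)x^ix^j\,W=t\,\hat T(tx)x,\qquad W(0,x)=\partial_tW(0,x)=0.
\end{equation}
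Define the matrices
$$e(x):=\Id+W(1,x)\sigma,\qquad B(x):=\int_0^1t\,(e\hat Te^{-1})(tx)\,dt,$$
and let $\Gamma(T)_{ij}{}^k$ be the $(k,j)$ entry of $e^{-1}(\partial_ie+\sigma_iBe)$. Given germs at $0$ of a function $f$ and of a 2-form $\Omega$, let $\mathcal S(f,\Omega)$ be the germ of $(\R^2,\nabla,f)$, where
$$\Gamma_{ij}{}^k=\Gamma(df\otimes df+\Omega)_{ij}{}^k+\delta_i^k\partial_jf+\delta_j^k\partial_if.$$
\end{definition}

The next result makes no assumption on the symmetries of $\nabla$, on the rank of $\rho$, or on the critical points of $f$.

\begin{theorem}\label{T1.3}
\ \begin{enumerate}
\item For every $(f,\Omega)$, $\mathcal S(f,\Omega)$ is a soliton with $\rho^a=\Omega$.
\item The germ of any 2-dimensional soliton at any point is isomorphic to some $\mathcal S(f,\Omega)$.
\item The germs $\mathcal S(f,\Omega)$ and $\mathcal S(\tilde f,\tilde\Omega)$ are isomorphic if and only if $(\tilde f,\tilde\Omega)=(L^*f,L^*\Omega)$ for some $L\in\operatorname{GL}(2,\R)$.
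\end{enumerate}
\end{theorem}

At generic points there is also a formula which requires no integration (Theorem~\ref{T2.3}). In Theorem~\ref{T2.4} we find all the surfaces whose potential function is not unique up to a constant. This accounts for the two exceptions in Theorem~\ref{T1.1}.

\subsection{Global geometry}
Our main global result is the following.

\begin{theorem}\label{T1.4}
Let $f\in C^\infty(M)$. There is a torsion free connection $\nabla$ such that $(M,\nabla,f)$ is a soliton if and only if one of the following holds:
\begin{enumerate}
\item $M$ is $S^2$ or $\R P^2$, and $f$ is not constant.
\item $M$ is the torus, the Klein bottle, or a non-compact surface.
\item $m\ge3$.
\end{enumerate}
If $m\ge3$, then $\rho^a$ may in addition be taken to be any exact 2-form.
\end{theorem}

Thus a closed surface carries a soliton exactly when $\chi(M)\ge0$. By \cite[Theorem 1]{BG}, Assertion~1 yields non-trivial self-dual steady gradient Ricci solitons on $T^*S^2$. We deduce Theorem~\ref{T1.4} from an affine counterpart of the theorem of Kazdan and Warner \cite{KW} on the Gauss curvature.

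\begin{theorem}\label{T1.5}
\ \begin{enumerate}
\item A symmetric 2-tensor $S$ on a surface $M$ fails to be the symmetric Ricci tensor of a torsion free connection in exactly two cases:
\begin{enumerate}
\item $M$ is closed, $\chi(M)>0$, and $S$ is negative semi-definite everywhere.
\item $M$ is closed, $\chi(M)<0$, and $S$ is positive semi-definite everywhere.
\end{enumerate}
\item If $m\ge3$, then a 2-tensor $T$ on $M$ is the Ricci tensor of a torsion free connection if and only if $T^a$ is exact.
\end{enumerate}
\end{theorem}

In particular, every manifold of dimension at least 3 has a Ricci flat torsion free connection. The local real analytic version of this problem was solved by Gasqui \cite{Ga}; see also Opozda and Mikulski \cite{OM}. The obstruction in Assertion~1 is a one-sided form of the inequality of Milnor \cite{Mi} and Wood \cite{Wo}. Such inequalities are known (see Giroux \cite{Gi} and Seidel \cite[Section 4]{Se}), and we include a proof for completeness. What is new in Assertion~1 is that there is no other obstruction. On surfaces we do not prescribe $\rho^a$ globally.

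\subsection{Outline of the paper}
In Section~\ref{S2} a projective change turns the soliton equation into a prescribed Ricci equation, and we derive the local results. In Section~\ref{S3} we prove Theorem~\ref{T1.5}~(1) by gluing local solutions along circles with hyperbolic holonomy. In Section~\ref{S4} we prove Theorem~\ref{T1.5}~(2) by means of rapidly oscillating Christoffel symbols.

\section{The local geometry of affine gradient Ricci solitons}\label{S2}

\subsection{A projective change}
Let $\omega$ be a 1-form and let $\tilde\Gamma_{ij}{}^k=\Gamma_{ij}{}^k+\omega_i\delta_j^k+\omega_j\delta_i^k$. Equation~\eqref{E1.1} gives the classical formulas
\begin{equation}\label{E2.1}
\tilde\rho^s=\rho^s-(m-1)\{(\nabla\omega)^s-\omega\otimes\omega\},\qquad\tilde\rho^a=\rho^a-\tfrac{m+1}2d\omega.
\end{equation}
Let $\nabla^f$ be the connection obtained from $\omega=-\frac1{m-1}df$. For fixed $f$, the map $\nabla\mapsto\nabla^f$ is a bijection of the set of torsion free connections. Equation~\eqref{E2.1} yields:

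\begin{lemma}\label{L2.1}
We have $\rho^a(\nabla^f)=\rho^a(\nabla)$. Moreover, $(M,\nabla,f)$ is a soliton if and only if $\rho^s(\nabla^f)=\frac1{m-1}df\otimes df$.
\end{lemma}

The tensor $df\otimes df$ is positive semi-definite, and it is negative semi-definite everywhere only if $f$ is constant. Hence Theorem~\ref{T1.4} follows from Theorem~\ref{T1.5} and Lemma~\ref{L2.1}.

\subsection{The normal form}
Every connection on a surface, with or without torsion, satisfies
\begin{equation}\label{E2.2}
R(X,Y)Z=\rho(Y,Z)X-\rho(X,Z)Y.
\end{equation}
Thus $\hat\rho$ is the matrix of $R(\partial_1,\partial_2)$. We use Cartan's structure equations in a radially parallel frame. See \cite{BA} for a related use of this method, where an analytic curvature tensor is prescribed in that frame.

\begin{lemma}\label{L2.2}
Let $T$ be the germ of a 2-tensor at $0\in\R^2$. There is exactly one germ of a torsion free connection with $\rho=T$ for which the lines $t\mapsto tx$ are geodesics. Its Christoffel symbols are $\Gamma(T)$.
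\end{lemma}

\begin{proof}
Let $E=x^i\partial_i$. For $k\ge1$ the operator $E+k$ is bijective on germs, with inverse $u\mapsto\int_0^1t^{k-1}u(tx)dt$.

Suppose the lines $t\mapsto tx$ are geodesics of a connection. Translate the frame $\{\partial_1,\partial_2\}$ at $0$ along them. The dual coframe $\theta$ and the connection form $A$ satisfy $\theta(E)=x$ and $A(E)=0$. A smooth 1-form which annihilates $E$ is a smooth multiple of $\sigma$. Consequently
$$\theta=dx+w\sigma=e\,dx,\qquad e:=\Id+w\sigma,\qquad A=B\sigma$$
for a smooth vector $w$ and a smooth matrix $B$. Conversely, any pair $(w,B)$ defines a connection with these geodesics, whose Christoffel symbols are the entries of $e^{-1}(\partial_ie+\sigma_iBe)$. Since $A\wedge A=0$, the conditions $d\theta+A\wedge\theta=0$ and $\rho=T$ become
\begin{equation}\label{E2.3}
(E+2)w=Bx,\qquad(E+2)B=e\hat Te^{-1}.
\end{equation}
The second equation determines $B$ from $w$ as in Definition~\ref{D1.2}. Since $ex=x$ and $\sigma\hat Tx=-T_{ij}x^ix^j$, it implies
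$$(E+1)(Bx)=e\hat Tx=\hat Tx-T_{ij}x^ix^jw.$$
The first equation of \eqref{E2.3} is then equivalent to
$$(E+1)(E+2)w+T_{ij}x^ix^jw=\hat Tx.$$
This says that $t^2w(tx)$ solves \eqref{E1.2}, so it forces $w(x)=W(1,x)$. Conversely, $W$ is smooth, and uniqueness for \eqref{E1.2} gives $s^2W(t,sx)=W(st,x)$. Thus $w(x):=W(1,x)$ does satisfy $t^2w(tx)=W(t,x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.3}]
Assertion~1 follows from Lemmas~\ref{L2.1} and \ref{L2.2}. So does Assertion~2, if we use normal coordinates for $\nabla^f$ at the given point. An isomorphism of solitons preserves $f$, $\rho^a$ and $\nabla^f$, and is therefore linear in such coordinates. Conversely, by the uniqueness in Lemma~\ref{L2.2}, a linear map which matches the data $(f,\Omega)$ also matches the connections. This proves Assertion~3.
\end{proof}

\subsection{Generic points}
In the rest of this section we write $(x,y)$ for $(x^1,x^2)$ and denote derivatives by subscripts.

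\begin{theorem}\label{T2.3}
Let $\phi$ and $\psi$ be functions of $(x,y)$ with $\phi_x\ne0$. Then $f=x$ and
$$\begin{array}{lll}
\Gamma_{11}{}^1=2-\dfrac{\phi+\psi_y+\psi^2+\phi_{xx}}{\phi_x},&\Gamma_{11}{}^2=-\dfrac{\psi_x}{\phi_x},&\Gamma_{12}{}^1=0,\\[3mm]
\Gamma_{12}{}^2=1-\dfrac{\phi+\psi_y+\psi^2}{\phi_x},&\Gamma_{22}{}^1=\phi_x,&\Gamma_{22}{}^2=\dfrac{\phi_{xy}}{\phi_x}+2\psi
\end{array}$$
define a soliton. Every 2-dimensional soliton has this form near any point where $df\ne0$ and $\rho^s$ is non-zero on $\ker df$.
\end{theorem}

\begin{proof}
Near such a point take $x=f$, and take $y$ constant along the line field which is $\rho^s$-orthogonal to $\ker df$. The soliton equation reads $\Gamma_{ij}{}^1=\rho^s_{ij}$, so $\Gamma_{12}{}^1=0$ and $\Gamma_{22}{}^1\ne0$.

Now let $\nabla$ be any torsion free connection with these last two properties. List the symbols of $\nabla^f$, in the order of the statement, as $(a,b,0,d,e,k)$. Those of $\nabla$ are $(a+2,b,0,d+1,e,k)$. By \eqref{E1.1}, the equation $\rho^s(\nabla^f)=dx\otimes dx$ is the system
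$$e_x+(a-d)e=0,\qquad(a-d)_y+k_x+2be=0,\qquad b_y-d_x+(a-d)d+bk=1.$$
Write $k=e_y/e+2\psi$. The first two equations say that $a=d-e_x/e$ and $be=-\psi_x$. The third, multiplied by $e$, then becomes $e=\phi_x$ for $\phi:=-(ed+\psi_y+\psi^2)$. All steps are reversible.
\end{proof}

\subsection{The space of potential functions}

\begin{theorem}\label{T2.4}
Let $\mathcal M$ be a non-flat affine surface with $\mathfrak A(\mathcal M)\ne\emptyset$.
\begin{enumerate}
\item $\mathfrak A(\mathcal M)$ is an affine line or an affine plane.
\item If it is a plane, then near any point there are coordinates and functions $p(y)$, $q(y)$ such that the only possibly non-zero Christoffel symbols are $b=\Gamma_{12}{}^1$ and $c=\Gamma_{22}{}^1$, with
$$b_x=2pb-2p',\qquad c_x=pc+b_y+b^2-p''x-q'',$$
and such that the elements of $\mathfrak A(\mathcal M)$ are $px+q+c_1y+c_0$ for $c_i\in\R$. Conversely, all such data define solitons.
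\item Where $p\ne0$, the coordinates can be chosen so that $p=1$, $q=0$, and
$$b=\beta e^{2x},\qquad c=\gamma e^x+\beta'e^{2x}+\tfrac13\beta^2e^{4x}.$$
Here $\beta(y)$ and $\gamma(y)$ are arbitrary functions.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\mathfrak A(\mathcal M)$ is an affine space modelled on the functions with parallel differential. Two independent parallel 1-forms would make $\mathcal M$ flat. This proves Assertion~1.

Suppose $dy\ne0$ is parallel. Then $\Gamma_{ij}{}^2=0$ and the level curves of $y$ are geodesics. If $x$ is an affine parameter along them, then $\Gamma_{11}{}^1=0$. By \eqref{E1.1}, $\rho_{11}=\rho_{12}=0$, $\rho_{21}=b_x$ and $\rho_{22}=c_x-b_y-b^2$. The soliton equations are
$$f_{xx}=0,\qquad f_{xy}-bf_x+\tfrac12b_x=0,\qquad f_{yy}-cf_x+c_x-b_y-b^2=0.$$
This gives Assertion~2. If $p\ne0$, then $f$ is itself an affine parameter, so we may take $x=f$. Integrating the two ODEs gives Assertion~3.
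\end{proof}

\begin{remark}
Let $(x^1,x^2)$ be the coordinates of \cite[Definition 4.4]{BGG}. The substitution $(x,y)=(-2\log x^1,x^2)$ puts $\mathcal P^\pm_{-2,0}$ in the form of Assertion~3 with $(\beta,\gamma)=(0,\mp2)$. For $c^2=\frac38$, the substitution $(x,y)=(-\frac12\log x^1,x^2-2cx^1)$ does the same for $\mathcal P^-_{-1/2,c}$ with $(\beta,\gamma)=(-2c,0)$. So the two exceptions in Theorem~\ref{T1.1} arise when one of the two free functions is zero and the other is constant.
\end{remark}

\section{The symmetric Ricci tensor of an affine surface}\label{S3}

In this section we prove Theorem~\ref{T1.5}~(1). Let $\ell$ be a line field along the boundary of a disc $\Delta$. Its \emph{index} is $\frac1{2\pi}$ times the angle through which it turns along the positively oriented boundary, measured in a positively oriented frame on $\Delta$. The index lies in $\frac12\mathbb Z$ and does not depend on the orientation of $\Delta$. If $M$ is closed and $\ell$ extends to $M\setminus\Delta$, then the index is $\chi(M)$ by the Poincar\'e--Hopf theorem.

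\subsection{The obstruction}

\begin{lemma}\label{L3.1}
Let $\mathcal M$ be a closed affine surface. If $\rho^s\le0$, then $\chi(M)\le0$. If $\rho^s\ge0$, then $\chi(M)\ge0$.
\end{lemma}

\begin{proof}
Passing to a double cover if necessary, we may assume that $M$ is oriented of genus $g\ne1$. Let $\Phi:\mathbb D\to M$ be a smooth orientation preserving characteristic map of the 2-cell in the standard cell decomposition. Here $\mathbb D$ is centered at $0\in\R^2$. It is a round disc if $g=0$ and a regular $4g$-gon otherwise.

In a positively oriented radially parallel frame of $\Phi^*TM$, the connection form is $B\sigma$, where
$$B(x)=\int_0^1t\,R(\Phi_*\partial_1,\Phi_*\partial_2)(tx)\,dt.$$
By \eqref{E2.2}, $\det(V,R(X,Y)V)=-\rho(V,V)\det(X,Y)$. A parallel vector field along the boundary curve $\gamma$ satisfies $\dot V=-\sigma(\dot\gamma)BV$, and $\sigma(\dot\gamma)>0$. Hence its angle is non-decreasing if $\rho^s\ge0$ and non-increasing if $\rho^s\le0$.

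If $g=0$, then $\Phi$ is constant on $\partial\mathbb D$. A fixed vector at the image point is parallel along $\gamma$ and turns through $2\pi\chi(M)=4\pi$. This excludes $\rho^s\le0$.

Let $g\ge2$. Let $\mathcal H$ be the group of increasing homeomorphisms of $\R$ which commute with translation by $\pi$. The action on angles of any element of $\operatorname{GL}^+(2,\R)$ lifts to $\mathcal H$. For $a\in\mathcal H$, any two values of $a(\vartheta)-\vartheta$ differ by less than $\pi$. So a commutator in $\mathcal H$ moves every point by less than $2\pi$.

In a frame defined on the 1-skeleton, parallel translation along $\gamma$ acts on angles by a product of $g$ commutators. That frame has degree $\chi(M)=2-2g$ relative to the radial frame. Hence, in the radial frame, parallel translation acts by a conjugate of this product followed by translation by $4\pi(1-g)$. The angle therefore changes by less than $2\pi g+4\pi(1-g)\le0$. This excludes $\rho^s\ge0$.
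\end{proof}

\subsection{Extending solutions}
Fix a symmetric tensor $S$ and an area density $\mu$ on $M$. Define trace free endomorphisms by
$$F(X,Y)Z:=S(Y,Z)X-S(X,Z)Y.$$
Call a connection $D$ on $TM$, possibly with torsion, \emph{unimodular} if $D\mu=0$. Call it a \emph{solution} if, in addition, $R^D=F$.

It suffices to find a solution on all of $M$. Indeed, its torsion is $\tau(X)Y-\tau(Y)X$ for some 1-form $\tau$. The connection $\nabla_XY:=D_XY-\tau(X)Y$ is then torsion free and has curvature $F-d\tau\otimes\Id$, so $\rho^s=S$. For $S=0$ this device appears in \cite{D}.

\begin{lemma}\label{L3.2}
Let $C$ be an arc or a circle, and let $I$ be an interval containing $0$. Let $D$ be a unimodular connection on a region $C\times I\subset M$ with coordinates $(s,t)$. There is a trace free endomorphism field $B$, with $B(s,0)=0$, such that $D+B\,ds$ is a solution. If $R^D=F$ on the segment from $(s,0)$ to $(s,t)$, then $B(s,t)=0$.
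\end{lemma}

\begin{proof}
Since $ds\wedge ds=0$, the condition on $B$ is the linear ODE $D_{\partial_t}B=(F-R^D)(\partial_t,\partial_s)$.
\end{proof}

\begin{lemma}\label{L3.3}
If $M$ is not compact, then there is a solution on $M$.
\end{lemma}

\begin{proof}
An open surface has a proper Morse function which is bounded below and has no local maxima (see \cite{Ph}). So it is exhausted by compact subsurfaces $K_j\subset\operatorname{int}K_{j+1}$, with $K_0=\emptyset$, where $K_{j+1}$ is a regular neighborhood of $K_j\cup c_j$. Here $c_j$ is empty, or a point outside $K_j$, or an arc which meets $K_j$ only at its ends and does so transversally.

Suppose given a solution near $K_j$. Extend it to $M$ as a unimodular connection and apply Lemma~\ref{L3.2} in a thin strip about $c_j$. If $c_j$ is an arc, the correction vanishes near its ends. We obtain a solution near a small regular neighborhood $N$ of $K_j\cup c_j$. The rest of $K_{j+1}$ is a collar of $\partial N$, and a second application of Lemma~\ref{L3.2} extends the solution over a slightly larger collar. Nothing has changed near $K_j$, so induction gives a solution on $M$.
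\end{proof}

\subsection{Hyperbolic circles}
The holonomy of a unimodular connection around a two-sided circle has determinant 1. We call the circle \emph{hyperbolic} if the trace has absolute value greater than 2. The eigenlines then define two parallel line fields along the circle. Once the circle is oriented, one of them is expanded and the other is contracted. They are transverse, so if the circle bounds a disc they have the same index, which we call the \emph{index of the disc}. Hyperbolicity and the index persist under small perturbations of the parallel translation along the circle.

\begin{lemma}\label{L3.4}
Let $Z=(\R/\mathbb Z)\times[0,1]\subset M$ be an annulus with coordinates $(s,t)$. Let $D$ be a solution near $\partial Z$ for which both boundary circles are hyperbolic. Assume that:
\begin{enumerate}
\item The expanding lines of the circles $t=\text{constant}$ near $\partial Z$ extend to a line field $\ell_+$ on $Z$.
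\item Each circle $t=\text{constant}$ contains a point where $S$ is non-zero on $\ell_+$.
\end{enumerate}
Then there is a solution on $Z$ which agrees with $D$ near $\partial Z$.
\end{lemma}

\begin{proof}
\textbf{Step 1: a background connection.} The complements of a line form an affine space. So the contracting lines near $\partial Z$ extend to a line field $\ell_-$ transverse to $\ell_+$. Let $\Lambda=\pm\Id$ on $\ell_\pm$. Choose a unimodular connection $D^1$ preserving $\ell_\pm$. After subtracting a large multiple of $\Lambda\,ds$, we may assume that its holonomy expands $\ell_+$ on every circle. Set
$$D^0:=\kappa(t)D+(1-\kappa(t))D^1,$$
where $0\le\kappa\le1$ is supported close to $\{0,1\}$ and equals 1 near these points. Then $\ell_\pm$ are $D^0$-parallel along every circle. The logarithm of the absolute value of the holonomy on $\ell_+$ is affine in the connection, so $D^0$ also expands $\ell_+$ on every circle.

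\smallbreak\noindent\textbf{Step 2: a linear equation.} The operator $D^0_{\partial_s}$ preserves the splitting
$$\R\Lambda\oplus\operatorname{Hom}(\ell_-,\ell_+)\oplus\operatorname{Hom}(\ell_+,\ell_-)$$
of the trace free endomorphisms. On the last two summands its holonomy differs from 1, so there it is invertible on every circle. On the first summand it is $\partial_s$. Thus if $G$ is trace free and
\begin{equation}\label{E3.1}
\int_0^1\Tr(\Lambda G)\,ds=0\quad\text{for all }t,
\end{equation}
then $D^0_{\partial_s}B=G$ has a unique trace free solution with $\int_0^1\Tr(\Lambda B)ds=0$. This solution is smooth in $(s,t)$ and vanishes on every circle on which $G$ vanishes.

\smallbreak\noindent\textbf{Step 3: a gauge transformation.} Write $F$ and $R^0$ for $F(\partial_s,\partial_t)$ and $R^{D^0}(\partial_s,\partial_t)$. As $Z$ is orientable, $\operatorname{Hom}(\ell_-,\ell_+)$ has a nowhere zero section $N$. The function $q:=\Tr(NF)$ is non-zero exactly where $F\ell_+\not\subset\ell_+$, that is, where $S$ is non-zero on $\ell_+$. By Hypothesis~2 we may define
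$$c(t):=\frac{\int_0^1\Tr\{\Lambda(F-R^0)\}ds}{2\int_0^1q^2ds},\qquad\Theta:=\Id+cqN.$$
Then $\det\Theta=1$ and $\Theta\Lambda\Theta^{-1}=\Lambda-2cqN$. Hence $G:=\Theta^{-1}F\Theta-R^0$ satisfies \eqref{E3.1}. Let $B$ be given by Step~2. The connection $D^0+B\,dt$ has curvature $R^0+G=\Theta^{-1}F\Theta$, so $\Theta\circ(D^0+B\,dt)\circ\Theta^{-1}$ is a solution. Near $\partial Z$ we have $D^0=D$, $c=0$ and $B=0$.
\end{proof}

A single direction in which $S$ has a given sign produces every index of that sign.

\begin{lemma}\label{L3.5}
Let $(x,y)$ be coordinates near a point $P$ with $\mu=|dx\wedge dy|$. Suppose that $\varepsilon S(\partial_x,\partial_x)>0$ at $P$, where $\varepsilon=\pm1$. Let $k\ge1$ be an integer. Every neighborhood of $P$ contains a disc $\Delta$, with a solution near $\Delta$, such that $\partial\Delta$ is hyperbolic and $\Delta$ has index $\varepsilon k/2$.
\end{lemma}

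\begin{proof}
After an area preserving affine change of coordinates, $P=0$ and $S_{11}(0)=\varepsilon$. For small $\delta>0$ use the coordinates $(u,v)=(x,y)/\delta$ and the frame $\{\partial_x,\delta^2\partial_y\}$. In this frame $F(\partial_u,\partial_v)$ has the matrix
$$F_\delta(u,v)=\begin{pmatrix}\delta^2S_{12}&\delta^4S_{22}\\-S_{11}&-\delta^2S_{12}\end{pmatrix}(\delta u,\delta v).$$
So the connection form $B_\delta\,du$ defines a solution, where
$$B_\delta:=\begin{pmatrix}0&-\varepsilon\\0&0\end{pmatrix}-\int_0^vF_\delta(u,v')\,dv'\ \longrightarrow\ B_0:=\varepsilon\begin{pmatrix}0&-1\\v&0\end{pmatrix}$$
uniformly on compact sets as $\delta\to0$.

Consider parallel translation for $B_0\,du$ counterclockwise around the rectangle $[0,k\pi]\times[-1,1]$. On the vertical sides it is trivial. On the bottom side it is $\exp\{\varepsilon u\mat0110\}$, which preserves the lines spanned by $(1,\pm1)$. On the top side it is a uniform rotation through the total angle $\varepsilon k\pi$. Thus the holonomy has trace $2(-1)^k\cosh(k\pi)$, and the index is $\varepsilon k/2$. Now round the corners slightly and take $\delta$ small.
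\end{proof}

\begin{lemma}\label{L3.6}
Let $M\ne S^2$ be closed, and let $N_0$ be the complement of the interior of a disc $\Delta_0$. Let $\varepsilon=\operatorname{Sign}\chi(M)$ if $\chi(M)\ne0$, and let $\varepsilon=\pm1$ be arbitrary otherwise. There is a flat unimodular connection on $TN_0$ such that $\partial\Delta_0$ is hyperbolic and the index of $\Delta_0$ is non-zero of sign $\varepsilon$.
\end{lemma}

\begin{proof}
Choose a metric with density $\mu$ and a unit vector field $X$ on $N_0$. Its index is $\chi(M)$. Let $D^0$ be the flat metric connection for which $X$ is parallel, and let $\Lambda$ be the orthogonal reflection which fixes $X$. View $N_0$ as a disc with bands, which represent the standard free generators of $\pi_1(N_0)$.

\smallbreak\noindent\textbf{Case 1: $M$ is not orientable and $\chi(M)\ne0$.} The boundary represents $a_1^2\cdots a_g^2$. So some closed 1-form $\alpha$ on $N_0$ has non-zero integral over it. The connection $D^0+\alpha\Lambda$ is flat, has boundary holonomy $\exp(-\Lambda\oint\alpha)$, and preserves $\R X$. The index is $\chi(M)$.

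\smallbreak\noindent\textbf{Case 2: $M$ is orientable and $\chi(M)<0$.} The boundary represents $\prod[a_i,b_i]$. Let $\alpha$ and $\beta$ be closed 1-forms supported in the disjoint bands $a_1$ and $b_1$, with integral 1 along the respective cores. In the frame $\{X,X^\perp\}$ take the flat connection form $-\delta\mat0\alpha\beta0$. The boundary holonomy is conjugate to the commutator of $\mat1\delta01$ and $\mat10\delta1$, or to its inverse, and so has trace $2+\delta^4$. For small $\delta>0$, a parallel line turns by less than $\pi$ relative to $X$ along the boundary. The index is therefore $\chi(M)$.

\smallbreak\noindent\textbf{Case 3: $\chi(M)=0$.} Plane bundles over $N_0$ are classified by their orientation character. So every representation of the free group $\pi_1(N_0)$ in $\operatorname{GL}(2,\R)$ whose determinant is the orientation character of $N_0$ is the holonomy of a flat unimodular connection on $TN_0$. We take
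$$\begin{array}{llll}
\text{torus:}&a=\mat200{1/2},&b=\mat1123,&\Tr(aba^{-1}b^{-1})=-\frac52,\\[2mm]
\text{Klein bottle:}&a=\mat200{-1/2},&b=\mat{-2}1{-5}3,&\Tr(a^2b^2)=-3.
\end{array}$$
The boundary is hyperbolic with negative eigenvalues. So its parallel line fields are not orientable, and the index is an odd multiple of $\frac12$. Since $X$ has index 0, conjugating the connection by $\Lambda$ changes the sign of the index. Thus both signs occur.
\end{proof}

\subsection{The proof of Theorem~\ref{T1.5}~(1)}
By Lemmas~\ref{L3.1} and \ref{L3.3}, it remains to find a solution when $M$ is closed and neither (a) nor (b) holds. If $S\equiv0$, then $\chi(M)=0$ and we use a flat metric. Otherwise there is a coordinate disc $U$ on which $\varepsilon S(\partial_x,\partial_x)>0$, where $\varepsilon=\pm1$ and $\varepsilon=\operatorname{Sign}\chi(M)$ if $\chi(M)\ne0$. Choose $\mu$ equal to $|dx\wedge dy|$ on $U$.

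Call a line at a point of $U$ \emph{good} if $\varepsilon S$ is positive on it. This is an open condition, and the good lines at each point form a connected set containing $\R\partial_x$. We shall construct discs $\Delta\subset\operatorname{int}\Delta'$ and a solution near $\Delta\cup(M\setminus\operatorname{int}\Delta')$ with the following properties, where both boundaries are oriented using one orientation of $\Delta'$:
\begin{enumerate}
\item[(i)] $\partial\Delta$ and $\partial\Delta'$ are hyperbolic, and the two discs have the same index.
\item[(ii)] An arc in $U$ crosses the annulus $Z=\Delta'\setminus\operatorname{int}\Delta$, and the expanding lines at its two ends are good.
\end{enumerate}

This suffices. Choose coordinates on $Z$ so that the arc is $s=0$. Extend the expanding lines from a neighborhood of $\partial Z$ along the arc, keeping them good. Cutting $Z$ along the arc gives a disc, around which the resulting line field has index 0 by (i). So it extends to $Z$, and Lemma~\ref{L3.4} gives a solution on $M$.

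Note that if a disc in $U$ has non-zero index, then each of its two parallel line fields equals $\R\partial_x$ at some boundary point, and is good there.

\smallbreak\noindent\textbf{Case 1: $M=S^2$.} Lemma~\ref{L3.5} gives two disjoint discs $\Delta$ and $\Delta_1$ in $U$ of index 1. Let $\Delta'=M\setminus\operatorname{int}\Delta_1$. Its index is $\chi(S^2)-1=1$, which gives (i). Property (ii) holds since $U\setminus(\Delta\cup\Delta_1)$ is connected.

\smallbreak\noindent\textbf{Case 2: $M\ne S^2$.} Let $\mathcal G$ be the 1-skeleton of the standard cell decomposition, placed so that an interior point $P$ of an edge lies in $U$. Let $D$ be the flat connection of Lemma~\ref{L3.6} on a regular neighborhood $N_0$ of $\mathcal G$. The expanding line field of $\partial N_0$ extends to a parallel line field on the annulus $N_0\setminus\mathcal G$. This has a limit at $P$ from either side of the edge. Conjugating $D$ by a field of rotations whose angle is supported near $P$, we may assume that one of these limits is good. The index is unaffected.

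For every $\eta>0$ there is a solution $D'$ near $\mathcal G$ with $\|D'-D\|_{C^0}<\eta$. To see this, first apply Lemma~\ref{L3.2} in a rectangle centered at the vertex. The correction vanishes at the vertex. Cutting it off in a small ball therefore gives a connection which is uniformly close to $D$ and is a solution near the vertex. Next apply Lemma~\ref{L3.2} in disjoint thin strips about the remaining parts of the edges. These corrections vanish on the edges and near the ends of the strips. So they fit together, and they are small if the strips are thin.

The graph $\mathcal G$ has arbitrarily thin regular neighborhoods $N$ whose boundaries have uniformly bounded length. Take one inside the domain of $D'$ and set $\Delta'=M\setminus\operatorname{int}N$. Parallel translation for $D$ along $\partial N$ is uniformly bounded, and that for $D'$ differs from it by $O(\eta)$, uniformly in $N$. Since $D$ is flat, its boundary trace and its index do not depend on $N$. Hence, if $\eta$ is small and $N$ is thin, then for $D'$ the circle $\partial\Delta'$ is hyperbolic, the index of $\Delta'$ is $\varepsilon k/2$ for some $k\ge1$, and the expanding line is good at some point $P'\in U\cap\partial\Delta'$ near $P$.

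Finally, Lemma~\ref{L3.5} gives a disc $\Delta\subset U\cap\operatorname{int}\Delta'$ of index $\varepsilon k/2$, as close to $P'$ as we wish. Then (i) and (ii) hold.\qed

\section{The Ricci tensor in higher dimensions}\label{S4}

Throughout this section $m\ge3$. We call a tensor $A_{ij}{}^k$ \emph{admissible} if $A_{ij}{}^k=A_{ji}{}^k$ and $A_{ik}{}^k=0$. For such a tensor, Equation~\eqref{E1.1} gives, in a chart,
\begin{equation}\label{E4.1}
\rho(\nabla+A)=\rho(\nabla)+\mathcal LA+Q(A,A).
\end{equation}
Here $Q$ is the symmetric bilinear map with $Q(A,A)_{ij}=-A_{il}{}^kA_{jk}{}^l$, and
$$(\mathcal LA)_{ij}=\partial_kA_{ij}{}^k+\Gamma_{kl}{}^kA_{ij}{}^l-\Gamma_{il}{}^kA_{jk}{}^l-\Gamma_{jl}{}^kA_{ik}{}^l.$$
Both terms are symmetric in $(i,j)$. We shall produce the required curvature as the average of $Q$ over fast oscillations. This idea goes back to Nash \cite{N} for isometric embeddings, and it appears for the Einstein equations in work of Burnett \cite{Bu}.

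\begin{lemma}\label{L4.1}
Let $\mathbb B\subset\R^m$ be an open ball and let $\nabla$ be a torsion free connection near $\overline{\mathbb B}$. Let $G$ be a symmetric 2-tensor with compact support in $\mathbb B$. There is a smooth admissible tensor $A$ on $\R^m$, supported in $\overline{\mathbb B}$, with $\rho(\nabla+A)=\rho(\nabla)+G$.
\end{lemma}

\begin{proof}
Let $W^n:=W_0^{n,2m}(\mathbb B)$, so that $W^0=L^{2m}(\mathbb B)$. For $n\ge1$ this space is an algebra, and $W^1$ embeds compactly in $C^{1/4}(\overline{\mathbb B})$. Fix $\zeta\in C_c^\infty(\mathbb B)$ with integral 1. We use the operator $(\mathcal B^1,\dots,\mathcal B^m)$ of Bogovski\u\i\ (see \cite[Sections 1 and 3]{CM}). It is linear, it is bounded from $W^n$ to $W^{n+1}$ for all $n\ge0$, and
$$\partial_k\mathcal B^ku=u-\zeta\textstyle\int u.$$

\smallbreak\noindent\textbf{Step 1: the linear equation.} Let $h\in W^0$ be a symmetric 2-tensor. Write $\equiv$ for equality up to a bounded finite rank operator in $h$ with range in $C_c^\infty(\mathbb B)$. Define successively
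\begin{gather*}
C_{ij}{}^k=\mathcal B^kh_{ij},\qquad t_i=C_{ik}{}^k,\qquad U_i^l=\mathcal B^lt_i,\qquad V^l=\mathcal B^lU^k_k,\\
Y^l_i=U_i^l-\tfrac1{m-1}(\delta_i^l\partial_kV^k-\partial_iV^l),\\
E_{ij}{}^k=\delta_i^k\partial_lY^l_j+\delta_j^k\partial_lY_i^l-\partial_iY_j^k-\partial_jY_i^k.
\end{gather*}
Then $\partial_lY_i^l\equiv t_i$ and $Y^l_l\equiv0$, so $E_{ik}{}^k\equiv mt_i$. Moreover $\partial_kE_{ij}{}^k=0$. Let $\mathcal Ph$ be the trace free part of $C-E/m$. It is admissible, $\mathcal Ph\equiv C-E/m$, and $\partial_k(\mathcal Ph)_{ij}{}^k\equiv h_{ij}$. If $h\in W^n$, then $V\in W^{n+3}$, $Y\in W^{n+2}$ and $\mathcal Ph\in W^{n+1}$. Hence $\mathcal{LP}=\Id+\mathcal C$, where $\mathcal C:W^n\to W^{n+1}$ is bounded for all $n$.

In particular $\Id+\mathcal C$ is Fredholm on $W^0$. By density, its range has a finite dimensional complement $\mathcal V\subset C_c^\infty(\mathbb B)$. Let $\mathcal K$ be the associated projection onto $\mathcal V$, and choose a bounded operator $\mathcal J$ with $(\Id+\mathcal C)\mathcal J=\Id-\mathcal K$. The identity $\mathcal J=\Id-\mathcal K-\mathcal{CJ}$ shows inductively that $\mathcal J$ preserves each $W^n$. Thus $\mathcal R:=\mathcal{PJ}$ satisfies
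\begin{equation}\label{E4.2}
\mathcal{LR}=\Id-\mathcal K,\qquad\mathcal R:W^n\to W^{n+1}\quad\text{for all }n\ge0.
\end{equation}

\smallbreak\noindent\textbf{Step 2: oscillations.} Let $\xi\ne0$ be a constant covector. Since $\dim\ker\xi\ge2$, there are endomorphisms $N_\pm$ with
$$\xi\circ N_\pm=0,\qquad\Tr N_\pm=0,\qquad\Tr N_\pm^2=\mp2.$$
One takes a quarter turn, respectively a reflection, of a plane in $\ker\xi$, extended by zero. This is the only place where we use $m\ge3$. The tensors $(Z_\pm)_{ij}{}^k:=\xi_i(N_\pm)_j^k+\xi_j(N_\pm)_i^k$ are admissible, and
\begin{equation}\label{E4.3}
\xi_k(Z_\pm)_{ij}{}^k=0,\qquad Q(Z_\pm,Z_\pm)=\pm2\,\xi\otimes\xi.
\end{equation}

Choose covectors $\xi^a$ whose squares form a basis of the symmetric 2-tensors, and let $Z^a_\pm$ be the corresponding tensors. Choose non-zero multiples $\eta^a_\pm$ of $\xi^a$, no two of which agree up to sign. For $v\in\mathcal V$ with $\|v\|_{C^0}\le1$, expand $G+v=\sum g_a\,\xi^a\otimes\xi^a$. Fix a constant $c$ and $\kappa\in C_c^\infty(\mathbb B)$ such that, for all these $v$, we have $|g_a|<c$ and $\kappa=1$ on the support of $g_a$. For $\lambda>0$ set
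$$A_\lambda(v):=\kappa\sum_a\Big\{\sqrt{c+g_a}\,\cos(\lambda\eta_+^a(x))Z_+^a+\sqrt c\,\cos(\lambda\eta_-^a(x))Z^a_-\Big\}.$$
This tensor is smooth and compactly supported. By \eqref{E4.3}, the terms of $\mathcal LA_\lambda(v)$ in which a cosine is differentiated vanish. Also by \eqref{E4.3}, the non-oscillating part of $Q(A_\lambda(v),A_\lambda(v))$ is $\kappa^2\sum g_a\,\xi^a\otimes\xi^a=G+v$.

\smallbreak\noindent\textbf{Step 3: a fixed point.} Let $\mathcal X_r$ be the set of pairs $(w,v)$, where $w$ is admissible with $\|w\|_{C^{1/4}}\le r$ and $v\in\mathcal V$ satisfies $\|v\|_{C^0}\le1$. This set is convex, and it is compact in the uniform topology. Define
\begin{align*}
u_\lambda(w,v)&:=G+v-\mathcal LA_\lambda(v)-Q(A_\lambda(v)+w,A_\lambda(v)+w),\\
\Psi_\lambda(w,v)&:=(\mathcal Ru_\lambda(w,v),\ \mathcal Ku_\lambda(w,v)).
\end{align*}
The map $\Psi_\lambda$ is continuous in the uniform topology.

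By Step~2, $u_\lambda(w,v)+Q(w,w)$ is a finite sum of terms $\cos(\lambda\eta(x))z(x)$. The covectors $\eta$ are fixed and non-zero. The amplitudes $z$ do not depend on $\lambda$, and they range over a compact subset of $C^0$ as $(w,v)$ ranges over $\mathcal X_r$. By the Riemann--Lebesgue lemma, this sum tends weakly to zero in $W^0$ as $\lambda\to\infty$, uniformly on $\mathcal X_r$. The operators $\mathcal R:W^0\to C^{1/4}$ and $\mathcal K$ are compact, so
$$\|\mathcal Ru_\lambda\|_{C^{1/4}}+\|\mathcal Ku_\lambda\|_{C^0}\le c_0r^2+o(1)$$
uniformly on $\mathcal X_r$, with $c_0$ independent of $r$ and $\lambda$. Fix $0<r\le1$ with $c_0r\le\frac12$, and then take $\lambda$ large. Then $\Psi_\lambda$ maps $\mathcal X_r$ to itself, and Schauder's theorem gives a fixed point $(w,v)$.

By \eqref{E4.2}, $\mathcal Lw=u_\lambda-v$. So $A:=A_\lambda(v)+w$ satisfies $\mathcal LA+Q(A,A)=G$. We have $w=\mathcal Ru_\lambda\in W^1$. If $w\in W^n$ with $n\ge1$, then $u_\lambda\in W^n$, and hence $w\in W^{n+1}$. Thus the extension of $w$ by zero is smooth on $\R^m$. The lemma now follows from \eqref{E4.1}.
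\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.5}~(2)]
Let $\nabla$ be torsion free, and let the 1-form $\gamma$ be the trace of its difference with a Levi-Civita connection. By \eqref{E1.1}, $\rho^a=-\frac12d\gamma$, which is exact.

Conversely, let $T^a$ be exact. By \eqref{E2.1}, a projective change of a Levi-Civita connection gives a torsion free connection $\nabla^0$ with $\rho^a(\nabla^0)=T^a$. Using a partition of unity, write the symmetric tensor $T-\rho(\nabla^0)$ as $\sum_{j\ge1}G_j$, where $G_j$ has compact support in a coordinate ball $\mathbb B_j$ and the closed balls form a locally finite family. Lemma~\ref{L4.1} gives successively tensors $A_j$, supported in $\overline{\mathbb B}_j$, such that $\nabla^j:=\nabla^{j-1}+A_j$ satisfies $\rho(\nabla^j)=\rho(\nabla^{j-1})+G_j$. The sequence $\nabla^j$ is eventually constant on each compact set, and its limit has Ricci tensor $T$.
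\end{proof}

\begin{thebibliography}{99}

\bibitem{BA} E. Basurto-Arzate, ``Torsion-free connections with prescribed curvature'', arXiv:2406.01530.

\bibitem{BG} M. Brozos-V\'azquez and E. Garc\'ia-R\'io, ``Four-dimensional neutral signature self-dual gradient Ricci solitons'', \emph{Indiana Univ. Math. J.} \textbf{65} (2016); arXiv:1410.8654.

\bibitem{BGG} M. Brozos-V\'azquez, E. Garc\'ia-R\'io, and P. Gilkey, ``Homogeneous affine surfaces: affine Killing vector fields and gradient Ricci solitons'', \emph{J. Math. Soc. Japan} \textbf{70} (2018); arXiv:1512.05515.

\bibitem{BGGV1} M. Brozos-V\'azquez, E. Garc\'ia-R\'io, P. Gilkey, and X. Valle-Regueiro, ``The affine quasi-Einstein equation for homogeneous surfaces'', arXiv:1707.06304.

\bibitem{BGGV2} M. Brozos-V\'azquez, E. Garc\'ia-R\'io, P. Gilkey, and X. Valle-Regueiro, ``Solutions to the affine quasi-Einstein equation for homogeneous surfaces'', arXiv:1802.07953.

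\bibitem{Bu} G. A. Burnett, ``The high-frequency limit in general relativity'', \emph{J. Math. Phys.} \textbf{30} (1989), 90--96.

\bibitem{CM} M. Costabel and A. McIntosh, ``On Bogovski\u\i\ and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains'', \emph{Math. Z.} \textbf{265} (2010), 297--320.

\bibitem{D} A. Derdzinski, ``Connections with skew-symmetric Ricci tensor on surfaces'', \emph{Results Math.} \textbf{52} (2008), 223--245.

\bibitem{Ga} J. Gasqui, ``Connexions \`a courbure de Ricci donn\'ee'', \emph{Math. Z.} \textbf{168} (1979), 167--179.

\bibitem{Gi} E. Giroux, ``Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface'', \emph{Comment. Math. Helv.} \textbf{76} (2001), 218--262.

\bibitem{KW} J. L. Kazdan and F. W. Warner, ``Existence and conformal deformation of metrics with prescribed Gaussian and scalar curvatures'', \emph{Ann. of Math.} \textbf{101} (1975), 317--331.

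\bibitem{Mi} J. Milnor, ``On the existence of a connection with curvature zero'', \emph{Comment. Math. Helv.} \textbf{32} (1958), 215--223.

\bibitem{N} J. Nash, ``$C^1$ isometric imbeddings'', \emph{Ann. of Math.} \textbf{60} (1954), 383--396.

\bibitem{OM} B. Opozda and W. Mikulski, ``Cauchy-Kowalevski's theorem applied for counting geometric structures'', arXiv:1605.06248.

\bibitem{Ph} A. Phillips, ``Submersions of open manifolds'', \emph{Topology} \textbf{6} (1967), 171--206.

\bibitem{Se} P. Seidel, ``Fukaya $A_\infty$-structures associated to Lefschetz fibrations. IV'', arXiv:1709.06018.

\bibitem{Wo} J. W. Wood, ``Bundles with totally disconnected structure group'', \emph{Comment. Math. Helv.} \textbf{46} (1971), 257--273.

\end{thebibliography}
\end{document}
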